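\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qb}{\overline{\QQ}_2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\Ht}{\widetilde{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
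\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\title{Selmer groups of tensor products of many modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $2$-adic Bloch--Kato Selmer group of $f\otimes g_1\otimes\dots\otimes g_r$ vanishes for $100\%$ of $r$-tuples of newforms $g_i$ of $2$-power level and trivial character. Here $r\ge1$ is arbitrary, $f$ is ordinary at $2$ and has dominant weight, and the twist is any critical one, including the centre. We obtain a power saving, uniformly in all the weights. The method also treats symmetric powers, and gives Jannsen's vanishing conjecture for almost all products of the $g_i$ over any given number field.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Bloch and Kato expresses the dimension of a Selmer group as the order of vanishing of an $L$-function. In a natural family of motives, one expects this order to be almost always as small as the functional equation allows. Tensor products of modular forms are a basic test of these predictions. For one, two or three factors, there are Euler systems and cycle classes relating the Selmer group to $L$-values \cite{kato,KLZ,DR,BSV}. There are also theorems for certain symmetric powers, through Rankin--Selberg motives for $\GL_n\times\GL_{n+1}$ \cite{LTXZZ} and through adjoint representations \cite{NT}. For a general product of four or more forms no Euler system is known, and we know of no density-one vanishing theorem at the central point with the tame level fixed.

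In this paper we prove such a theorem for any number of factors. Let $f$ be a newform of odd level $N$ and weight $k\ge2$, ordinary at $2$. Let $g_1,\dots,g_r$ run over the newforms of weight $\ell$, trivial character and level dividing $2^m$. We show that for each integer $j\le k-1$ the $2$-adic Selmer group
\[ \Hf\big(\QQ,\,V_f\otimes V_{g_1}\otimes\dots\otimes V_{g_r}(j)\big) \]
is zero outside a proportion $O_{N,r}\big((2^m\ell)^{-1/2}\big)$ of the tuples (Theorem \ref{thm:main}). When $k-1>r(\ell-1)$, these $j$ include all the critical twists. We assume no non-vanishing of $L$-values and no condition on Galois images.

The proof has two parts. First, the Selmer groups in question are bounded by the corank of one matrix over a product of universal deformation spaces. Its generic rank can be computed at points where all the $g_i$ are replaced by Eisenstein series, and there only Kato's theorem for $f$ is needed. Second, a hypersurface in this product contains few tuples of newforms. We deduce this from the bound of Nicolas and Serre for the nilpotence of Hecke operators modulo $2$.

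The argument is a general transfer from cyclotomic twists to twists by modular forms (Theorem \ref{thm:transfer}), and the last section gives two further applications. We do not prove the Bloch--Kato conjecture for every tuple, and our results concern only the prime $2$; see \S\ref{sect:limits}.

\section{Selmer groups in families}

\subsection{The expected behaviour}

Galois representations have coefficients in finite extensions of $\QQ_2$, which we enlarge as needed. The cyclotomic character $\chi$ has Hodge--Tate weight $+1$. We regard newforms as having coefficients in $\Qb$. For a newform $f$ of weight $k$, we write $V_f$ for its representation with Hodge--Tate weights $0$ and $1-k$.

\begin{definition}
For $\ell\ge2$ even and $m\ge0$, let $\cN(\ell,m)$ be the set of normalised newforms of weight $\ell$, trivial character and level dividing $2^m$. Given $(\ell_i,m_i)$ for $1\le i\le r$, put
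\[ \cN=\prod_i\cN(\ell_i,m_i),\qquad D_i=2^{m_i}\ell_i,\qquad B(\cN)=\frac{D_1\cdots D_r}{(\min_i D_i)^{1/2}}. \]
\end{definition}

The dimension formulae give $\#\cN(\ell,m)\asymp 2^m\ell$ once $2^m\ell$ is large. So a subset of $\cN$ of size $O(B(\cN))$ has density $O((\min D_i)^{-1/2})$.

Fix positive integers $\ba=(a_1,\dots,a_r)$. For $\bg=(g_i)\in\cN$ write
\[ \Sym^{\ba}V_{\bg}=\bigotimes_i\Sym^{a_i}V_{g_i},\qquad w=\sum_i a_i(\ell_i-1). \]

\begin{conjecture}\label{conj}
Let $f$ be a newform of odd level and weight $k\ge2$ which is ordinary at $2$, and let $j\le k-1$. If some $a_i$ is odd, then $\Hf(\QQ,V_f\otimes\Sym^{\ba}V_{\bg}(j))=0$ for a proportion of $\bg\in\cN$ tending to $1$ as $\min D_i\to\infty$.
\end{conjecture}

Away from the centre $j=(k+w)/2$, this is predicted by \cite{BK} and the expected analytic properties of the $L$-function. At the centre it is the Selmer form of the minimalist conjecture (see \cite{BMSW} for elliptic curves); the sign in the self-dual cases is $+1$. We call $f$ \emph{dominant} if $w<k-1$. The critical twists are then those with $w<j\le k-1$.

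\subsection{Local conditions}

Let $S$ be a finite set of primes containing $2$. Let $G$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$, and write $G_p$ for the absolute Galois group of $\QQ_p$. A \emph{pair} is a finite free module $V$ with a continuous action of $G$, together with a $G_2$-stable direct summand $V^+$. We write $\pi:V\to V^-=V/V^+$ for the projection. If $U$ is any representation of $G$, then $V\otimes U$ is a pair with $(V\otimes U)^+=V^+\otimes U$.

\begin{definition}
For a pair $V$ over a finite extension of $\QQ_2$, let
\begin{align*}
Z(V)&=\{(z,v)\in Z^1(G,V)\times V^-:\ \pi z(\sigma)=(\sigma-1)v\text{ for all }\sigma\in G_2\},\\
\Ht(V)&=Z(V)/\{(\partial b,\pi b): b\in V\},\\
h(V)&=\dim\Ht(V)+\dim H^0(G,V)+\sum_{p\in S,\,p\ne2}\dim H^0(G_p,V).
\end{align*}
\end{definition}

Thus $\Ht(V)$ is the first cohomology group of the mapping fibre of $C^\bullet(G,V)\to C^\bullet(G_2,V^-)$, a Selmer complex in the sense of \cite{nekovar}. There is an exact sequence
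\begin{equation}\label{eq:les}
H^0(G,V)\to H^0(G_2,V^-)\to\Ht(V)\to H^1(G,V)\to H^1(G_2,V^-).
\end{equation}

\begin{proposition}\label{prop:h}\
\begin{enumerate}[(i)]
\item If $0\to U'\to U\to U''\to0$ is exact, then $h(V\otimes U)\le h(V\otimes U')+h(V\otimes U'')$.
\item If $V$ is de Rham at $2$ and the Hodge--Tate weights of $V^-$ are $\le0$, then $\dim\Hf(\QQ,V)\le h(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each functor in the definition of $h$ is exact in the middle, which gives (i). In (ii), the group $\Hf(\QQ,V)$ maps to $\Hf(\QQ_2,V^-)$. The tangent space of $V^-$ is zero, so the target has dimension $d=\dim H^0(G_2,V^-)$ by \cite[Corollary 3.8.4]{BK}. By \eqref{eq:les}, the kernel has dimension at most $\dim\Ht(V)-d+\dim H^0(G,V)$.
\end{proof}

\subsection{Variation in families}

\begin{proposition}\label{prop:matrix}
Let $\cV$ be a pair over a complete Noetherian local $\ZZ_2$-algebra $A$ with finite residue field. There are an integer $c_0$ and a matrix $M$ over $A$ such that
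\[ h(\cV_\xi)=c_0-\rk M(\xi) \]
for every continuous homomorphism $\xi$ from $A$ to a finite extension of $\QQ_2$.
\end{proposition}

\begin{proof}
Let $H\subseteq G$ be the kernel of the residual representation. Let $\bar G$ be the quotient of $G$ by the kernel of the map from $H$ to its maximal pro-$2$ quotient. By class field theory, $\bar G$ has finitely many topological generators $\sigma_1,\dots,\sigma_s$. A cocycle with values in $\cV_\xi$ defines a homomorphism $G\to\cV_\xi\rtimes\GL(\cV_\xi)$ under which $H$ has pro-$2$ image, so it factors through $\bar G$.

Let $\Phi$ be the free profinite group on the $\sigma_i$. A cocycle $z$ on $\Phi$ is freely determined by the $z(\sigma_i)$. Its values are $z(\sigma)=\sum_i d_i(\sigma)z(\sigma_i)$, where the Fox derivatives $d_i(\sigma)\in\operatorname{End}_A(\cV)$ do not depend on $\xi$. The conditions that $z$ vanish on $\ker(\Phi\to\bar G)$, and that $(z,v)$ lie in $Z(\cV_\xi)$, are therefore linear equations with coefficients in $A$. Finitely many suffice, since $A$ is Noetherian.

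Hence $Z(\cV_\xi)$ is the kernel of the specialisation of a fixed matrix, and the same holds for each $H^0$. The space of coboundaries $(\partial b,\pi b)$ is the image of the specialisation of a fixed matrix. Take $M$ to be the block sum of all these matrices.
\end{proof}

\subsection{Cyclotomic twists}

We view characters of $\ZZ_2^\times$ as characters of $G$ through $\chi$.

\begin{definition}
A pair $W$ is \emph{cotorsion} if $h(W\otimes\eta)=0$ for all but finitely many continuous characters $\eta:\ZZ_2^\times\to\Qb^\times$.
\end{definition}

This is a form of Greenberg's cotorsion property \cite{greenberg}, and it is preserved by Tate twists. The even characters form an open disc, as do the odd ones. By Proposition \ref{prop:matrix} and Weierstrass preparation, it suffices to find one $\eta$ of each parity with $h(W\otimes\eta)=0$. We need two known cases.

\begin{theorem}[Kato, Rohrlich]\label{thm:kato}
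Let $f$ be as in Conjecture \ref{conj}, with $S$ containing the primes dividing its level. Let $V_f^+$ be the unramified $G_2$-stable line in $V_f$. Then $V_f$ is cotorsion.
\end{theorem}

\begin{proof}
Take $V=V_f(1)\otimes\psi$, with $\psi$ a finite-order character of large $2$-power conductor and of either parity. Then $\Hf(\QQ,V)=0$ by \cite[Theorem 14.2]{kato}. For $k=2$ that theorem requires a non-zero twisted central value, which is supplied by \cite{rohrlich}.

An odd prime $p$ topologically generates an open subgroup of $\ZZ_2^\times$. So, for large conductor, $H^0(G_p,V)$ and $H^2(G_p,V)$ vanish at all odd $p\in S$, and hence so does $H^1(G_p,V)$. The characters $V^\pm$ of $G_2$ are neither trivial nor cyclotomic. As $V^+$ has Hodge--Tate weight $\ge1$, this gives $H^1(\QQ_2,V^+)=\Hf(\QQ_2,V^+)$. Now \eqref{eq:les} embeds $\Ht(V)$ in $\Hf(\QQ,V)$, so $h(V)=0$.
\end{proof}

\begin{theorem}[Iwasawa]\label{thm:iwasawa}
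Let $K$ be a number field unramified at the primes outside $S$. Then $W=\Ind_K^{\QQ}\QQ_2$, with $W^+=0$, is cotorsion.
\end{theorem}

\begin{proof}
For all but finitely many $\eta$, the local $H^0$ of $W\otimes\eta$ vanishes at every $p\in S$, and the local $H^1$ vanishes at every odd $p\in S$. Then $\Ht(W\otimes\eta)$ is the space of locally trivial classes. By Poitou--Tate duality it is dual to a subspace of $H^2(G,W\otimes\chi\eta^{-1})$. This is zero for all but finitely many $\eta$, by the weak Leopoldt theorem for $K(\mu_{2^\infty})$ \cite[\S X.3]{NSW}.
\end{proof}

\section{Newforms of 2-power level}

\subsection{The universal representation}

Let $\Pi$ be the Galois group of the maximal pro-$2$ extension of $\QQ$ unramified outside $2$ and $\infty$.

\begin{theorem}[Markshaitis \cite{mark}]
The pro-$2$ group $\Pi$ has a presentation with two generators $c,\gamma$ and the single relation $c^2=1$, where $c$ is a complex conjugation.
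\end{theorem}

\begin{definition}
Let $\cU$ be the representation of $\Pi$ over $\ZZ_2[[u,v]]$ given by
\[ c\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma\mapsto\begin{pmatrix}1&u\\v&\chi(\gamma)+uv\end{pmatrix}. \]
Put $x=uv$ and $y=u+v$.
\end{definition}

These matrices topologically generate a pro-$2$ group, so $\cU$ is well defined. Its determinant is $\chi$, and
\begin{equation}\label{eq:xy}
x=\tr(\gamma)-1-\chi(\gamma),\qquad y=\tr(c\gamma).
\end{equation}
This is an explicit version, with fixed determinant, of the universal family studied by Chenevier \cite{chenevier} and Bella\"iche \cite{bellaiche}.

\begin{proposition}\label{prop:univ}
Every continuous semisimple representation $U:\Pi\to\GL_2(\Qb)$ of determinant $\chi$ is the semisimplification of a specialisation of $\cU$.
\end{proposition}

\begin{proof}
We have $\tr U(c)=0$. Since $\Pi$ is pro-$2$, the numbers $x,y$ attached to $U$ by \eqref{eq:xy} have absolute value $<1$. Specialise $u,v$ to the roots of $T^2-yT+x$.

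The trace of any word in two invertible $2\times2$ matrices is an integral polynomial in their traces, the trace of their product, and their determinants and inverse determinants. So the two representations have the same trace on a dense subgroup of $\Pi$, and hence everywhere.
\end{proof}

This applies to $\eta\oplus\chi\eta^{-1}$, for any character $\eta$ of $\ZZ_2^\times$. It also applies to the irreducible representation
\[ U_g=V_g(\ell/2),\qquad g\in\cN(\ell,m). \]
Indeed, by Tate's theorem \cite{tate} its reduction has trivial semisimplification, so $U_g$ factors through $\Pi$. We write $x(g)$ and $y(g)$ for its coordinates.

\subsection{Reduction modulo 2}

Fix $(\ell,m)$ and put $D=2^m\ell$. Let $\cS$ be the lattice of cusp forms of weight $\ell$ on $\Gamma_0(2^m)$ with $q$-expansion in $\ZZ_2[[q]]$. Let $\cT$ be the $\ZZ_2$-algebra of its endomorphisms generated by the $T_p$ with $p$ odd. It embeds in $\prod_{g\in\cN(\ell,m)}\Qb$.

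The trace of arithmetic Frobenius at $p$ on $U_g$ is $p^{1-\ell/2}a_p(g)$. By Chebotarev's theorem, $(\tr U_g(\sigma))_g$ lies in $\cT$ for every $\sigma\in\Pi$. Thus \eqref{eq:xy} defines a homomorphism
\[ \ZZ_2[[x,y]]\to\cT, \]
which is surjective by the trace identities used above. No $a_p(g)$ is a unit, so the ideals $(2,x,y)$ and $(2,T_3,T_5,T_7,\dots)$ of $\cT$ coincide.

Let $\Delta=\sum_{n\ge1\text{ odd}}q^{n^2}\in\FF_2[[q]]$ be the reduction of the discriminant form. Let $\cF$ be the span of the odd powers of $\Delta$; it is stable under the $T_p$.

\begin{theorem}[Nicolas--Serre \cite{NS}]\label{thm:NS}
An element of $\cF$ of degree at most $d$ in $\Delta$ is killed by every product of at least $\frac32\sqrt d$ operators $T_p$ with $p$ odd.
\end{theorem}

\begin{proposition}\label{prop:degree}
The reduction of any $\varphi\in\cS$ is a polynomial in $\Delta$ of degree at most $D$, with no constant term.
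\end{proposition}

\begin{proof}
Assume $\bar\varphi\ne0$. Let $t$ be the reciprocal of the $j$-invariant, and let $I\le\frac32 2^m$ be the index of $\Gamma_0(2^m)$. The $2$-adic disc $|t|\le1$ is the ordinary locus of $X(1)$, including the cusp. Over this disc the canonical subgroup gives a section of $X_0(2^m)\to X(1)$ which preserves $q$-expansions \cite{katz}.

The rational function $\varphi^4/E_4^{\ell}$ on $X_0(2^m)$ has degree at most $\ell I/3$, and has no poles above the disc. Its pullback along the section lies in $\ZZ_2\langle t\rangle$, because $\ZZ_2[[q]]=\ZZ_2[[t]]$. By Weierstrass preparation, its reduction is a polynomial in $t$ whose degree is the number of zeros in the disc. This is at most $\ell I/3$.

Modulo $2$ we have $E_4=1$ and $t=\Delta$. So $\bar\varphi^{\,4}$ is a polynomial in $\Delta$ of degree at most $\ell I/3$. Since $\bar\varphi\in\Delta\FF_2[[\Delta]]$, it is itself a polynomial of degree at most $\ell I/12\le D$.
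\end{proof}

\begin{proposition}\label{prop:filtration}
The $\FF_2[[x,y]]$-module $\cS/2\cS$ has a filtration with graded pieces $\cS_s$, indexed by the $s\ge0$ with $2^s\le D$, such that the linear dual of $\cS_s$ is a quotient of
\[ \FF_2[[x,y]]/(x^{n_s},y^{n_s}),\qquad n_s=\left\lceil\tfrac32\sqrt{D/2^s}\right\rceil. \]
Moreover $\sum_s n_s\le 9\sqrt D$ and $\sum_s n_s^2\le13D$.
\end{proposition}

\begin{proof}
The substitution $q\mapsto q^2$ commutes with the $T_p$ and sends $\Delta$ to $\Delta^2$. So $\Delta\FF_2[\Delta]=\bigoplus_{s\ge0}\cF(q^{2^s})$ as a Hecke module. Intersect $\cS/2\cS$ with the partial sums of this decomposition. The graded piece $\cS_s$ is a $\cT$-module. By Proposition \ref{prop:degree}, it embeds Hecke-equivariantly in the part of $\cF$ of degree at most $D/2^s$. Theorem \ref{thm:NS} shows that $(x,y)^{n_s}$ kills it.

An element $\sum b_nq^n$ of $\cF$ is supported on odd $n$. If all the $T_p$ kill it, then $b_{np}=b_{n/p}$ for all odd $p$, where $b_{n/p}=0$ if $p\nmid n$. It is then determined by $b_1$. So the socle of $\cS_s$ has dimension at most $1$, and its dual is cyclic by Nakayama's lemma. The two sums are bounded using $n_s\le\frac52\sqrt{D/2^s}$.
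\end{proof}

\subsection{Newforms on a hypersurface}

The next theorem plays the role of the bounds for torsion Iwasawa modules in \cite{CE}. The link between orders of nilpotence and Krull dimension appears in \cite{BeKh}. We shall need the fact that the bound depends on the equation only through the integer $e$.

\begin{theorem}\label{thm:count}
Let $\mathcal O$ be the ring of integers of a finite extension of $\QQ_2$. Suppose that $F\in\mathcal O[[x_1,y_1,\dots,x_r,y_r]]$ has a unit coefficient in total degree at most $e$. Then
\[ \#\{\bg\in\cN: F(x(g_1),y(g_1),\dots,x(g_r),y(g_r))=0\}\le 13^r e\,B(\cN). \]
\end{theorem}

\begin{proof}
Let $\cS^{(i)}$ be the lattice attached to $(\ell_i,m_i)$, and let $\kappa$ be the residue field of $\mathcal O$. The series $F$ acts on $\mathcal O\otimes\cS^{(1)}\otimes\dots\otimes\cS^{(r)}$. Over $\Qb$, the tuples being counted give linearly independent vectors $g_1\otimes\dots\otimes g_r$ in its kernel. Their number is therefore at most the dimension of the kernel of the reduced operator $\bar F$ over $\kappa$.

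Filter each factor as in Proposition \ref{prop:filtration}, and dualise. This bounds the dimension by
\[ \sum_{s_1,\dots,s_r}\dim_\kappa\ \kappa[[x_1,\dots,y_r]]\big/\big(\bar F,\ x_i^{n_{i,s_i}},\ y_i^{n_{i,s_i}}\ (1\le i\le r)\big). \]
Let $\mu=\prod x_i^{\alpha_i}y_i^{\beta_i}$ be the least monomial of $\bar F$ in the graded lexicographic order. It has degree at most $e$. Modulo $\bar F$, each monomial divisible by $\mu$ is a combination of larger monomials. So each of the Artinian quotients above is spanned by the monomials that are not divisible by $\mu$ and have degree $<n_{i,s_i}$ in both $x_i$ and $y_i$ for every $i$. There are at most
\[ \sum_i(\alpha_i+\beta_i)\,n_{i,s_i}\prod_{i'\ne i}n_{i',s_{i'}}^2 \]
of these. Now sum over the $s_i$, using the bounds in Proposition \ref{prop:filtration}.
\end{proof}

\section{Selmer groups of tensor products}

We now tensor a pair with symmetric powers of $\cU$, imposing the local condition on the first factor alone. Products of this shape were described by Loeffler \cite[\S3.4]{loeffler} as examples of Panchishkin families. Since no condition at $2$ is placed on the other factors, one family contains all of $\cN$ together with the reducible points.

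\begin{theorem}\label{thm:transfer}
Fix $S$, $\ba$, an integer $n$ and a finite field $\FF$ of characteristic $2$. There is a constant $C$ with the following property. Let $W$ be an $n$-dimensional cotorsion pair over a finite extension $E$ of $\QQ_2$ whose residue field embeds in $\FF$. Put
\[ h_0=\begin{cases}0&\text{if some $a_i$ is odd},\\ h\big(W(\frac12\sum a_i)\big)&\text{otherwise}.\end{cases} \]
Then, for every choice of the $(\ell_i,m_i)$, all but at most $C\,B(\cN)$ of the tuples $\bg\in\cN$ satisfy
\[ h\big(W\otimes\Sym^{a_1}U_{g_1}\otimes\dots\otimes\Sym^{a_r}U_{g_r}\big)\le h_0. \]
\end{theorem}

\begin{proof}
\emph{The family.} After an unramified extension, we may assume that $E$ has residue field $\FF$. Choose a stable lattice in $W$, and a basis of it adapted to $W^+$. This gives $\rho:G\to\GL_n(\mathcal O_E)$ with $\rho(G_2)$ contained in a standard parabolic subgroup $P$. By Hermite--Minkowski there are finitely many possibilities for $(\bar\rho,P)$, so we may fix one.

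Let $A$ be the universal ring for lifts of $\bar\rho$ that map $G_2$ into $P$. It is a complete Noetherian local ring carrying a pair $\cW$, and $\rho$ is an $\mathcal O_E$-point of it. Over $A[[u_1,v_1,\dots,u_r,v_r]]$ consider the pair
\[ \cV=\cW\otimes\Sym^{a_1}\cU_1\otimes\dots\otimes\Sym^{a_r}\cU_r, \]
where $\cU_i$ is $\cU$ in the variables $u_i,v_i$. Let $c_0$ and $M$ be given by Proposition \ref{prop:matrix}.

Each minor of $M$ is a power series, whose coefficients generate an ideal of $A$. There are finitely many minors, and $A$ is Noetherian. So we can choose $e$ such that each of these ideals is generated by the coefficients in degree at most $e$. This $e$ does not depend on $\rho$.

\emph{A reducible point.} Let $\eta_i=\chi^{b_i}$, with integers $b_i$ to be chosen. By Proposition \ref{prop:univ} there is a point $z_0=(u_i,v_i)_i$ at which $\cU_i$ has semisimplification $\eta_i\oplus\chi\eta_i^{-1}$. The composition factors of $\bigotimes\Sym^{a_i}\cU_i$ at $z_0$ are the characters
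\[ \chi^{\sum_i\left(b_i(a_i-2t_i)+t_i\right)},\qquad 0\le t_i\le a_i. \]
The exponent is a non-constant affine function of $(b_i)$, unless $a_i=2t_i$ for all $i$. Since $W$ is cotorsion, we can choose $(b_i)$ outside finitely many hyperplanes so that $h(W\otimes\eta)=0$ for all the factors $\eta$ with non-constant exponent. The remaining factor exists only if all the $a_i$ are even. It is then $\chi^{\sum a_i/2}$ and occurs once. Proposition \ref{prop:h}(i) gives
\[ h(\cV_{(\rho,z_0)})\le h_0. \]

\emph{The exceptional hypersurface.} If $c_0\le h_0$ there is nothing to prove. Otherwise, some minor $\Psi$ of $M$ of size $c_0-h_0$ is non-zero at $(\rho,z_0)$. Its specialisation $\Psi_\rho\in\mathcal O_E[[u_1,\dots,v_r]]$ is thus non-zero. By the choice of $e$, a coefficient of least valuation occurs in degree at most $e$. Dividing by this coefficient gives an integral series $\Psi'$ whose reduction has order at most $e$.

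Let $F$ be the product of the $2^r$ series obtained from $\Psi'$ by the interchanges $u_i\leftrightarrow v_i$. It is a power series over $\mathcal O_E$ in $x_i=u_iv_i$ and $y_i=u_i+v_i$. Its reduction has order at most $2^re$ in the $u_i,v_i$. So $F$ has a unit coefficient in degree at most $2^re$ in the $x_i,y_i$.

If $F$ does not vanish at $\bg$, then $\Psi_\rho$ does not vanish at a point $z$ where the $\cU_i$ specialise to the $U_{g_i}$. There $M$ has rank at least $c_0-h_0$, so $h(\cV_{(\rho,z)})\le h_0$. By Theorem \ref{thm:count}, at most $26^re\,B(\cN)$ tuples are excluded.
\end{proof}

We can now prove Conjecture \ref{conj}, uniformly in the weight of $f$ and in the twist.

\begin{theorem}\label{thm:main}
Let $N$ be odd, and suppose that some $a_i$ is odd. There is a constant $C=C(N,\ba)$ with the following property. Let $f$ be a $2$-ordinary newform of level $N$, of any character and any weight $k\ge2$, and let $j\le k-1$ be an integer. Then, for every choice of the $(\ell_i,m_i)$,
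\[ \#\big\{\bg\in\cN:\ \Hf\big(\QQ,V_f\otimes\Sym^{\ba}V_{\bg}(j)\big)\ne0\big\}\le C\,B(\cN). \]
\end{theorem}

\begin{proof}
Let $S$ be the set of primes dividing $2N$. By Hida's theorem, the rank of the ordinary part of $S_k(\Gamma_1(N),\ZZ_2)$ is bounded independently of $k$ \cite[Chapter 7]{hida}; see also \cite{GK} for the prime $2$. So the fields generated over $\QQ_2$ by the coefficients of the forms $f$ have bounded degree, and their residue fields embed in one finite field $\FF$.

The pair $W=V_f(j-\frac12\sum a_i\ell_i)$ is cotorsion by Theorem \ref{thm:kato}, and
\[ V=V_f\otimes\Sym^{\ba}V_{\bg}(j)=W\otimes\bigotimes_i\Sym^{a_i}U_{g_i}. \]
Theorem \ref{thm:transfer} gives $h(V)=0$ for all but $C\,B(\cN)$ tuples. The Hodge--Tate weights of $V^-$ are at most $j+1-k\le0$. So $\Hf(\QQ,V)=0$ for these tuples, by Proposition \ref{prop:h}(ii).
\end{proof}

\begin{example}
Let $r$ be even, and let $f$ be as above, with trivial character and weight $k\ge r+2$. Take all $a_i=1$, $\ell_i=2$ and $m_i=m$. The representation $V_f\otimes V_{g_1}\otimes\dots\otimes V_{g_r}(\frac{k+r}2)$ is symplectically self-dual of dimension $2^{r+1}$. Its Selmer group vanishes outside a proportion $O(2^{-m/2})$ of the tuples.
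\end{example}

\begin{example}
Take $r=1$, $m_1=0$ and $a$ odd. Among the roughly $\ell/12$ level one eigenforms $g$ of weight $\ell$, at most $O_{N,a}(\sqrt\ell)$ have $\Hf(\QQ,V_f\otimes\Sym^aV_g(j))\ne0$. The constant does not depend on $k$, so $f$ can be kept dominant as $\ell$ grows.
\end{example}

\section{Other cases}

\subsection{Even symmetric powers}

When all the $a_i$ are even, the sign of the functional equation can be $-1$. The central Selmer group is then almost always bounded by that of $f$.

\begin{theorem}
Suppose that all the $a_i$ are even. Let $f$ be a $2$-ordinary newform of odd level $N$, trivial character and weight $k\ge w+2$. Then all but $O_{N,\ba}(B(\cN))$ tuples $\bg\in\cN$ satisfy
\[ \dim\Hf\big(\QQ,V_f\otimes\Sym^{\ba}V_{\bg}(\tfrac{k+w}2)\big)\le\dim\Hf\big(\QQ,V_f(\tfrac k2)\big). \]
In particular, the left side is zero for these tuples if $L(f,k/2)\ne0$.
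\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:main}, with $j=(k+w)/2\le k-1$, bounds the left side by $h(V)$ for $V=V_f(k/2)$. At an odd prime $p$, the Weil--Deligne representation of $V$ is pure of weight $-1$, so $H^i(G_p,V)=0$ for all $i$. The unit root of $f$ at $2$ is a Weil number of weight $k-1$, so the characters $V^\pm$ are neither trivial nor cyclotomic. As in the proof of Theorem \ref{thm:kato}, we get $h(V)\le\dim\Hf(\QQ,V)$. The last assertion follows from \cite[Theorem 14.2]{kato}.
\end{proof}

\subsection{Arbitrary number fields}

Jannsen \cite{jannsen} conjectured that the Galois $H^2$ of the \'etale cohomology of a smooth projective variety vanishes outside a specified range of twists. Taking $W^+=0$ gives this vanishing for almost all tuples, over any number field.

\begin{theorem}
Let $K$ be a number field, and let $S$ contain $2$ and the primes ramified in $K$. Suppose that some $a_i$ is odd. There is a constant $C=C(K,S,\ba)$ such that, for every $j\in\ZZ$ and every choice of the $(\ell_i,m_i)$, all but at most $C\,B(\cN)$ tuples $\bg\in\cN$ satisfy
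\[ H^2\big(\mathcal O_K[1/S],\ \Sym^{\ba}V_{\bg}(j)\big)=0. \]
\end{theorem}

\begin{proof}
Let $V$ be the Tate dual of $\Ind_K^{\QQ}\Sym^{\ba}V_{\bg}(j)$. It has the form $W\otimes\bigotimes\Sym^{a_i}U_{g_i}$, where $W$ is a Tate twist of $\Ind_K^{\QQ}\QQ_2$. Put $W^+=0$. By Theorems \ref{thm:iwasawa} and \ref{thm:transfer}, we have $h(V)=0$ for all but $C\,B(\cN)$ tuples.

For these tuples, \eqref{eq:les} and the definition of $h$ show that $H^0(G_p,V)=0$ for every $p\in S$, and that $H^1(G,V)$ injects into $H^1(G_2,V)$. Poitou--Tate duality gives $H^2(G,V^*(1))=0$. We conclude by Shapiro's lemma.
\end{proof}

\subsection{What is not proved}\label{sect:limits}

The restriction to the prime $2$ and to $2$-power level is used twice. It places all the $g_i$ in one irreducible deformation space containing reducible points, and it allows us to apply Theorem \ref{thm:NS}. The deformation space of an irreducible residual representation has no reducible points, so a different starting point would be needed there.

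Our argument also does not reach the central twist when no factor is dominant and ordinary. Finally, the theorems concern Selmer groups only. We do not prove that the corresponding $L$-values are non-zero.

\end{document}
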